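\documentclass[a4paper,12pt,leqno]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ph}{\varphi}
\newcommand{\w}{\widetilde}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Lo}{\operatorname{Locus}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Fano 5-folds with an extremal ray of fiber type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Let $X$ be a smooth complex Fano variety, with Picard number
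$\rho_X$. We write $\N(X)$ for the real vector space of numerical classes of
one-cycles, and $\N(A,X)$ for the subspace spanned by the curves lying in a
closed subset $A\subset X$. The \emph{Lefschetz defect} of $X$ is
$$\delta_X:=\max\{\codim\N(D,X)\,|\,D\subset X\text{ a prime divisor}\}.$$
It was defined by Casagrande, who proved that only products have large defect.

\begin{thm}[\cite{codim}, Th.~1.1 and Th.~3.3]\label{defect}
For every Fano manifold $X$ one has $\delta_X\leq 8$. If $\delta_X\geq 4$,
then $X\cong S\times V$ with $S$ a del Pezzo surface.
\end{thm}

The largest Picard number of a Fano manifold of dimension $2$, $3$, $4$ is
respectively $9$, $10$ \cite{MM}, and $18$. The last value is also due to
Casagrande: a Fano $4$-fold is a product of surfaces as soon as $\rho>12$
\cite{32}, and in fact as soon as $\rho>9$ \cite{towards}. In dimension $5$
the maximum is unknown.

Here we treat Fano $5$-folds that have an elementary contraction of fiber
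type. We make no assumption on the fibers, on the singularities of the target,
or on the other extremal rays.

\begin{thm}\label{main}
Let $X$ be a Fano $5$-fold and $f\colon X\to Y$ an elementary contraction of
fiber type. Then at least one of the following holds:
\begin{enumerate}[$(i)$]
\item $Y$ is a smooth Fano $4$-fold, $X\cong Y\times\pr^1$, and $f$ is the
projection;
\item $\rho_X\leq\delta_X+4$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor}
Let $X$ be a Fano $5$-fold with an elementary contraction of fiber type.
\begin{enumerate}[$(a)$]
\item If $\rho_X\geq 8$, then $X$ is a product, one of whose factors is $\pr^1$
or a del Pezzo surface.
\item If $\rho_X\geq 13$, then $X\cong S_1\times S_2\times\pr^1$ with $S_1$ and
$S_2$ del Pezzo surfaces.
\item $\rho_X\leq 19$, and equality holds exactly for the products in $(b)$
where $S_1$ and $S_2$ have degree one.
\end{enumerate}
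\end{corollary}

The inequality in Th.~\ref{main}$(ii)$ and the numbers $13$ and $19$ are
optimal, see Rem.~\ref{sharp}.

One expects that $\rho_X\leq\frac92\dim X$ for every Fano manifold (see for
instance \cite[Rem.~9]{survey}), the extremal examples being built from del
Pezzo surfaces of degree one. In dimension $5$ the sharp form of this
expectation reads as follows.

\begin{conjecture}\label{conj}
Every Fano $5$-fold has Picard number at most $19$.
\end{conjecture}

Cor.~\ref{cor} settles the conjecture when some extremal ray is of fiber type.
We do not prove it for $5$-folds all of whose elementary contractions are
birational.

The closest earlier work is \cite{fanos}. It covers the case $\dim Y\leq 3$,
where $\rho_X\leq 11$, and for $\dim Y=4$ it gives $\rho_X\leq 12$ under extra
conditions on a second extremal ray, for instance when that ray is of fiber
type too. If $f$ is a smooth morphism, then $Y$ is Fano \cite{KMM} and the
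bound $19$ follows from \cite{32}. In general this reduction is not available,
because $f$ may have fibers of dimension $2$ or $3$, $Y$ may be singular, and
the base of a Fano conic bundle need not be Fano \cite[\S 4]{wisn}.

We study instead the relative anticanonical divisor $L=-K_X+f^*K_Y$. Suppose
that $\rho_X\geq\delta_X+5$. Then no divisor of $Y$ can be swept out by curves
in few numerical classes; this way of using the Lefschetz defect comes from
\cite{codim}. It leaves two kinds of extremal rays besides that of $f$, one
divisorial and one small. Looking at the rays that lie over extremal rays of
$Y$, we find that the discriminant of $f$ is anti-nef, hence zero. We then
show that $L$ vanishes on every extremal ray not contracted by $f$, and this
splits off $\pr^1$. Small rays are the delicate case, since we must keep their
lines away from the large fibers of $f$. For this we prove that the scheme
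parametrizing those lines is reduced, so that a whole complete family of them
is unobstructed.

\subsection*{Notation and terminology}

A \emph{contraction} is a surjective morphism with connected fibers between
normal projective varieties. It is \emph{elementary} if it lowers the Picard
number by one, and \emph{of fiber type} if it lowers the dimension. Numerical
equivalence is denoted by $\equiv$.

If $X$ is Fano, the cone of curves $\NE(X)$ is polyhedral, each of its faces
can be contracted, and nef divisors on $X$ are semiample. For an extremal ray
$R$, we denote by $\Lo(R)$ the union of the curves with class in $R$.

Let $h\colon X\to Z$ be a contraction, and $\NE(h)$ the corresponding face. The
cone $\NE(Z)=h_*\NE(X)$ is again polyhedral with contractible faces. For a
closed subset $A\subset X$ we have $h_*\N(A,X)=\N(h(A),Z)$. The inverse image
of a prime divisor $G\subset Z$ contains a prime divisor of $X$, and therefore
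\stepcounter{thm}
\begin{equation}\tag{\thethm}\label{div}
\dim\N(G,Z)\geq\rho_Z-\delta_X.
\end{equation}

\begin{remark}\label{known}
We will use the following results.
\begin{enumerate}[$(a)$]
\item \cite[Th.~1.1]{wisn} Let $g$ be the contraction of an extremal ray $R$ of
a Fano manifold $X$, $E$ an irreducible component of $\Lo(R)$, and $F$ a
general fiber of $g_{|E}$. Then $E$ is covered by rational curves with class
in $R$, and $\dim E+\dim F\geq\dim X$.
\item \cite{ando}, \cite[Th.~4.1]{AW} Over the open subset where the fibers of
$g$ have dimension at most $1$, the target is smooth, and $g$ is a conic bundle
or the blow-up of a smooth subvariety of codimension $2$.
\item \cite[Th.~1.1]{kawamata} The exceptional locus of a small elementary
$K$-negative contraction of a smooth projective $4$-fold is a disjoint union of
copies of $\pr^2$, with normal bundle $\ol(-1)^{\oplus 2}$.
\item \cite{BCD} Let $Y$ be a $\Q$-factorial projective variety of dimension at
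most $4$, with canonical singularities. Consider an irreducible complete
covering family of rational one-cycles on $Y$, such that all components of all
its members are numerically proportional. Then $Y$ has an elementary
contraction that contracts these cycles.
\item \cite[Th.~II.1.3]{kollar} Let $\iota\colon\pr^1\to Y$ be a morphism whose
image meets the smooth locus of $Y$, and along which $Y$ is a local complete
intersection. Then
$\dim_{[\iota]}\Hom(\pr^1,Y)\geq -\deg\iota^*K_Y+\dim Y$.
\end{enumerate}
\end{remark}

\subsection*{Preliminary results}

The first lemma is essentially contained in \cite{fanos,codim}; we include the
short argument.

\begin{lemma}\label{low}
Let $X$ be a Fano manifold and $h\colon X\to Z$ a contraction. If
$\dim Z\leq 2$, then $\rho_Z\leq\delta_X+1$. If $\dim Z=3$, then
$\rho_Z\leq\delta_X+2$.
\end{lemma}
\begin{proof}
The first statement follows from \eqref{div}. Let $\dim Z=3$ and take an
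elementary contraction $\psi\colon Z\to Z'$. If $\psi$ is not small, there is a
prime divisor $G\subset Z$ with $\dim\psi(G)\leq 1$. Then $\dim\N(G,Z)\leq 2$,
and \eqref{div} applies.

If $\psi$ is small, choose an extremal ray $R$ of $\NE(\psi\circ h)$ not in
$\NE(h)$. The non-trivial fibers of its contraction are mapped finitely by $h$
to $\Exc(\psi)$, so they are curves. By Rem.~\ref{known}$(a)$, $D:=\Lo(R)$ is a
divisor. Since $h_*\N(D,X)\subseteq\ker\psi_*$, we get $\delta_X\geq\rho_Z-1$.
\end{proof}

\emph{For the rest of this section $X$ is a Fano $5$-fold, and
$f\colon X\to Y$ is the contraction of an extremal ray $R$, with $\dim Y=4$.}
We set
$$B:=\{y\in Y\,|\,\dim f^{-1}(y)\geq 2\}.$$
By Rem.~\ref{known}$(b)$, $Y\smallsetminus B$ is smooth and $f$ is a conic
bundle over it. Let $\Delta\subset Y$ be the closure of the discriminant
divisor of this conic bundle.

\begin{lemma}\label{base}
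\begin{enumerate}[$(a)$]
\item $Y$ is locally factorial with canonical singularities. Every prime
divisor of $X$ that does not dominate $Y$ is the pull-back of a prime divisor
of $Y$.
\item $\dim f^{-1}(B)\leq 3$ and $\dim B\leq 1$.
\item The divisor $L:=-K_X+f^*K_Y$ satisfies $f_*(L^2)\equiv-\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
These facts are standard. A non-dominant prime divisor $D\subset X$ misses the
general fiber, so $D\cdot R=0$, and by the contraction theorem $D=f^*G$ for an
effective Cartier divisor $G$, necessarily prime. Every prime divisor of $Y$
arises in this way, so $Y$ is locally factorial. It has rational singularities
\cite{kollarhigher}, hence canonical singularities \cite[Cor.~5.24]{KM}. This
gives $(a)$. As $\dim B\leq 2$, it follows that $f^{-1}(B)$ contains no
divisor, which gives $(b)$.

It is enough to check $(c)$, as a linear equivalence, on $Y\smallsetminus B$.
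There $X$ is a divisor of class $2\xi-c_1(\mathcal{E})$ in $\pr(\mathcal{E})$,
where $\mathcal{E}=f_*\ol_X(L)$ and the tautological class $\xi$ restricts to
$L$. Hence $f_*(L^2)=c_1(\mathcal{E})$, while the determinant of the quadratic
form has class $-c_1(\mathcal{E})$.
\end{proof}

\begin{lemma}\label{free}
Let $\ph\colon\pr^1\to X$ be a morphism whose image is contracted by $f$ to a
point $y$. If $\ph^*T_X\cong\ol(2)\oplus\ol^{\oplus 4}$, then $y\notin B$.
\end{lemma}
\begin{proof}
The morphism $\ph$ is unramified, hence birational onto its image $C$. Rational
curves with this splitting type form a smooth open subset of dimension $4$ in
the space of rational curves of $X$. Let $U$ be its component containing $[C]$,
and $\mathcal{U}\to U$ the universal $\pr^1$-bundle. The evaluation
$\mathcal{U}\to X$ is \'etale. It is also birational, because the only curve
with class in $R$ through a general point is the fiber of $f$. So $\mathcal{U}$
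is an open subset of $X$, and $f$ induces a birational morphism
$\beta\colon U\to Y$.

By Lemma \ref{base}$(a)$, $\beta$ contracts no divisor and $Y$ is locally
factorial. Thus $\beta$ is an open immersion, by van der Waerden's purity
theorem \cite[21.12.12]{EGA}. Then $C=\mathcal{U}\cap f^{-1}(y)$ is open and
closed in the connected set $f^{-1}(y)$, so it is the whole fiber.
\end{proof}

\begin{lemma}\label{rays}
Assume that $\rho_X\geq\delta_X+5$. Let $R'\neq R$ be an extremal ray of
$\NE(X)$, with contraction $g\colon X\to X'$.
\begin{enumerate}[$(a)$]
\item Every elementary contraction of $Y$ is birational, has no fiber of
dimension $3$, and has finitely many fibers of dimension $2$.
\item If $c\subset Y$ is a point or an irreducible curve, the closed subset
$$Z(c):=f\bigl(g^{-1}(g(f^{-1}(c)))\bigr)\subset Y$$
has dimension at most $2$.
\item One of the following holds:
\begin{enumerate}[$\bullet$]
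\item $R'$ is divisorial, $\Lo(R')=f^*G$ for a prime divisor $G\subset Y$, and
the general non-trivial fiber of $g$ is a curve;
\item $R'$ is small, and every irreducible component $\Sigma$ of $\Lo(R')$
satisfies $\dim\Sigma=3$, $\dim g(\Sigma)=1$, and $\dim f(\Sigma)=2$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{div}, every prime divisor $G\subset Y$ has $\dim\N(G,Y)\geq 4$.

The target of an elementary contraction of $Y$ has Picard number at least
$\delta_X+3$, so it has dimension $4$ by Lemma \ref{low}. A divisor $G$ sent by
this contraction to a point or a curve would have $\dim\N(G,Y)\leq 2$. This
proves $(a)$. The space $\N(Z(c),Y)$ is contained in the span of $\N(c,Y)$ and
$f_*R'$, which proves $(b)$.

For $(c)$, note that $f$ is finite on the fibers of $g$. Let $E$ be an
irreducible component of $\Lo(R')$. It is covered by an irreducible complete
family of rational one-cycles with all components in $R'$. If $f(E)=Y$, we can
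push this family forward and apply Rem.~\ref{known}$(d)$, obtaining an
elementary contraction of fiber type of $Y$. This is against $(a)$, so
$f(E)\neq Y$.

If the general fiber of $g_{|E}$ is a curve, then $E$ is a divisor by
Rem.~\ref{known}$(a)$. Thus $E=\Lo(R')$, and we are in the first case by Lemma
\ref{base}$(a)$.

Otherwise all components of all fibers of $g_{|E}$ have dimension at least $2$.
If $f(E)$ were a divisor, their images would all meet a general complete
intersection curve $c\subset f(E)$, so that $f(E)\subseteq Z(c)$, contradicting
$(b)$. Hence $f(E)$ is a surface and these fibers have dimension $2$. Now $E$
is not a divisor by Lemma \ref{base}$(a)$, and $\dim E=3$ by
Rem.~\ref{known}$(a)$.
\end{proof}

\begin{lemma}\label{planes}
In the setting of Lemma \ref{rays}, suppose that $R'$ is small. Then $\Lo(R')$
has an irreducible component $\Sigma$ with normalization
$u\colon\pr^1\times\pr^2\to\Sigma$, such that:
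\begin{enumerate}[$(a)$]
\item the curves contracted by $g\circ u$ are those contained in the planes
$\{t\}\times\pr^2$, and $u^*(-K_X)$ restricts to $\ol(1)$ on these planes;
\item for infinitely many $t$, $u$ embeds $\{t\}\times\pr^2$ in $X$ with normal
bundle $\ol\oplus\ol(-1)^{\oplus 2}$;
\item $f(u(t,p))=\nu(p)$, where $\nu\colon\pr^2\to\Phi:=f(\Sigma)$ is the
normalization.
\end{enumerate}
\end{lemma}
\begin{proof}
For each component $\Sigma$ of $\Lo(R')$, let $u\colon P\to\Sigma$ be the
normalization and $\pi\colon P\to T$ the Stein factorization of $g\circ u$, so
that $T$ is a smooth curve. Set $\Pi_t:=u(\pi^{-1}(t))$.

Let $H\subset X'$ be a general very ample divisor. Then $X_H:=g^{-1}(H)$ is a
smooth $4$-fold, and $-K_{X_H}+(g^*H)_{|X_H}$ is ample. The curves of $X_H$
contracted by $g$ cover a surface and span a $K$-negative face. An extremal ray
of this face is small, so by Rem.~\ref{known}$(c)$ its locus is a disjoint
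union of planes with normal bundle $\ol(-1)^{\oplus 2}$ in $X_H$. Their normal
bundle in $X$ is $\ol\oplus\ol(-1)^{\oplus 2}$, and $-K_X$ restricts to
$\ol(1)$ on them.

Each of these planes is of the form $\Pi_t$ for some component $\Sigma$. As $H$
is general, $\pi^{-1}(t)\to\Pi_t$ is finite and birational, hence an
isomorphism. Since $H$ can avoid any finite subset of $X'$, some $\Sigma$
occurs for an infinite set $T_0\subset T$ of values of $t$. We fix this
$\Sigma$.

The ample divisor $A:=u^*(-K_X)$ has degree $1$ on every fiber of $\pi$, so the
fibers are irreducible and generically reduced. Being Cartier divisors in a
normal variety, they are integral. By semicontinuity $A$ has at least three
independent sections on each fiber, so each fiber is $(\pr^2,\ol(1))$ by
\cite[Th.~1.1]{fujita}. Thus $\pi$ is a $\pr^2$-bundle.

The surface $\Phi$ is not contained in $B$, so the components of a general
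fiber of $f\circ u\colon P\to\Phi$ are mapped birationally by $u$ onto distinct
components of a conic. They are rational and dominate $T$, hence $T\cong\pr^1$.
A $\pr^2$-bundle over $\pr^1$ with a second contraction of fiber type is
trivial. We conclude that $P\cong\pr^1\times\pr^2$ and that $f\circ u$ factors
through a finite morphism $\nu\colon\pr^2\to\Phi$ of degree at most $2$. We
have obtained $(a)$ and $(b)$, and it remains to exclude $\deg\nu=2$.

Suppose that $\deg\nu=2$, and let $p'$ denote the point conjugate to a general
$p\in\pr^2$. The conic over $\nu(p)$ consists of the two lines
$u(\pr^1\times\{p\})$ and $u(\pr^1\times\{p'\})$. Its node defines a rational
function $\tau\colon\pr^2\dasharrow\pr^1$ with
$$u(\tau(p),p)=u(\tau(p'),p').$$
If $\tau$ is constant, then $u$ has degree at least $2$ on a fiber of $\pi$,
which is impossible because $A$ has degree $1$ there.

If $\tau$ is not constant, take a general $t\in T_0$ and let $p$ move in a
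component of $\tau^{-1}(t)$. The point $t':=\tau(p')$ satisfies
$g(\Pi_{t'})=g(\Pi_t)$, so it lies in a finite set and does not depend on $p$.
We have $t'\neq t$ because $u$ is injective on $\pi^{-1}(t)$, and then
$\Pi_{t'}\neq\Pi_t$ because $u$ is birational and $t$ is general. These two
surfaces lie in the same $X_H$ and share a curve. As $\Pi_{t'}$ is a finite
image of $\pr^2$, it belongs to the locus of the same small ray of $X_H$ as
$\Pi_t$. This contradicts Rem.~\ref{known}$(c)$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

We assume that $\rho_X\geq\delta_X+5$ and prove $(i)$. By Lemma \ref{low} we
have $\dim Y=4$, so the results and the notation of the previous section apply.

Let $R'\neq R$ be an extremal ray, with contraction $g\colon X\to X'$. By a
\emph{general line} of $R'$ we mean a curve $\ell$ of the following kind.
\begin{enumerate}[$\bullet$]
\item If $R'$ is divisorial, with locus $E=f^*G$, then $\ell$ is a general
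non-trivial fiber of $g$. By Rem.~\ref{known}$(b)$ we have $\ell\cong\pr^1$ and
$G\cdot f_*\ell=E\cdot\ell=-1$.
\item If $R'$ is small, then $\ell=u(\{t\}\times\lambda)$, with $t$ as in Lemma
\ref{planes}$(b)$ and $\lambda\subset\pr^2$ a general line.
\end{enumerate}
In both cases $-K_X\cdot\ell=1$, and $f$ maps $\ell$ birationally onto a curve
$\Gamma\subset Y$. This curve is not contained in $B$, and it avoids any given
finite subset of $Y$. For small $R'$ this is clear. For divisorial $R'$ more is
true: $\Gamma$ avoids any given point or irreducible curve $c$, since otherwise
$G\subseteq Z(c)$, against Lemma \ref{rays}$(b)$. \emph{In particular
$\Gamma\cap B=\emptyset$ when $R'$ is divisorial.}

\begin{step}\label{s1}
Let $\psi\colon Y\to Y_1$ be an elementary contraction, and write
$\NE(\psi\circ f)=R+R'$. Then $L\cdot R'\geq 0$.
\end{step}
\begin{proof}[Proof of step \ref{s1}]
Let $\ell$ be a general line of $R'$. We have to show that
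$-K_Y\cdot\Gamma\leq 1$.

Let $\w{Y}\to Y$ be a crepant $\Q$-factorial terminalization
\cite[Cor.~1.4.3]{BCHM}; it is an isomorphism over $Y\smallsetminus B$. A
general hyperplane section of $\w{Y}$ is a Gorenstein terminal $3$-fold, so it
has hypersurface singularities \cite[Cor.~5.38]{KM}. Hence $\w{Y}$ is a local
complete intersection outside a finite set, and we can assume that $\Gamma$
avoids the image of this set. By Rem.~\ref{known}$(e)$, the lifting of
$f_{|\ell}$ to $\w{Y}$ lies in an irreducible family
$M\subset\Hom(\pr^1,\w{Y})$ with
$$\dim M\geq -K_Y\cdot\Gamma+4.$$
After shrinking $M$, its points give pairwise distinct morphisms $\pr^1\to Y$,
each birational onto its image. These images are numerically equivalent to
$\Gamma$, so they are contracted by $\psi$. We check that $\dim M\leq 5$.

Suppose that the general image lies in a one-dimensional fiber of $\psi$. Since
$\psi$ is birational, $\dim\psi(\Exc(\psi))\leq 2$. So the images depend on at
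most $2$ parameters, and $\dim M\leq 2+3$.

Otherwise, by Lemma \ref{rays}$(a)$, all the images lie in one of the finitely
many irreducible surfaces contracted by $\psi$ to a point. This surface
contains $\Gamma$. As $\ell$ is general, $R'$ must be small and the surface
must be $\Phi$. The general member of $M$ then lifts through $\nu$ to a
morphism $\pr^1\to\pr^2$ of degree one, and such morphisms form a variety of
dimension $5$.
\end{proof}

\begin{step}\label{s2}
We have $\Delta=0$, so that $f$ is a smooth $\pr^1$-fibration over
$Y\smallsetminus B$.
\end{step}
\begin{proof}[Proof of step \ref{s2}]
Keep the notation of step \ref{s1}. The divisor $L$ is non-negative on $R+R'$.
Hence $L+f^*N$ is nef, where $N$ is the pull-back to $Y$ of a sufficiently
ample divisor of $Y_1$. Take $m>0$ such that $|m(L+f^*N)|$ is base point free.

Fix $y\in\Gamma\smallsetminus B$. Since $f^{-1}(y)$ is a curve, two general
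members $D_1,D_2$ of this linear system have no common point on it. Therefore
$y$ is not in the support of the effective Cartier divisor
$f_*(D_1\cdot D_2)$. By Lemma \ref{base}$(c)$ the class of this divisor is
$m^2(4N-\Delta)$. As $N\cdot\Gamma=0$, we get $\Delta\cdot\Gamma\leq 0$.

This holds for every elementary contraction $\psi$ of $Y$. So the effective
divisor $\Delta$ is non-positive on the whole of $\NE(Y)$, and it must be zero.
\end{proof}

In the next two steps $R'$ is any extremal ray different from $R$; we no longer
assume that $R+R'$ is a face.

\begin{step}\label{s3}
If $R'$ is divisorial, then $L\cdot R'=0$.
\end{step}
\begin{proof}[Proof of step \ref{s3}]
Let $E^{\circ}\to W^{\circ}$ be the restriction of $g_{|E}$ to a dense open
subset of $g(E)$, over which it is a smooth $\pr^1$-fibration with fibers
disjoint from $f^{-1}(B)$. The variety $E^{\circ}\times_{W^{\circ}}E^{\circ}$
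is irreducible of dimension $5$. Let $J\subset G\times G$ be the closure of its
image under $f\times f$, and let $J_y\subset G$ be the fiber over $y$ of the
first projection $J\to G$. Note that $J\subseteq(f\times f)(E\times_{X'}E)$.

If $\dim J=5$, then every $J_y$ has dimension at least $2$, so it meets a fixed
general complete intersection curve $c\subset G$. This gives $G\subseteq Z(c)$,
against Lemma \ref{rays}$(b)$. Hence $J_y$ is a curve for general $y$.

Let $\ell$ be a general line and $y\in\Gamma$ a general point. By step \ref{s2}
we have $f^{-1}(y)\cong\pr^1$. The fibers of $E^{\circ}\to W^{\circ}$ meeting
$f^{-1}(y)$ sweep out an irreducible surface containing $\ell$. Its image lies
in $J_y$, so it is $\Gamma$. Thus $g$ maps $f^{-1}(\Gamma)$ onto a curve.

Since $\Gamma\cap B=\emptyset$, the surface $X\times_Y\ell$ is a $\pr^1$-bundle
over $\ell$, and $L$ pulls back to its relative anticanonical divisor. We have
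just seen that it has a second fibration, contracting the section $\ell$. So it
is $\pr^1\times\pr^1$, the curve $\ell$ is a constant section, and
$L\cdot\ell=0$.
\end{proof}

\begin{step}\label{s4}
If $R'$ is small, then $L\cdot R'=0$.
\end{step}
\begin{proof}[Proof of step \ref{s4}]
Let $u\colon P=\pr^1\times\pr^2\to\Sigma$ and $\nu\colon\pr^2\to\Phi$ be as in
Lemma \ref{planes}, and let $\ell$ be a general line of $R'$. Choose an open
subset $Y^{\circ}\subseteq Y\smallsetminus B$ such that
$\Phi^{\circ}:=Y^{\circ}\cap f(\Lo(R'))$ is a smooth dense open subset of
$\Phi$. By step \ref{s2}, $\Sigma^{\circ}:=f^{-1}(\Phi^{\circ})$ is a smooth
irreducible $3$-fold. All components of $\Lo(R')$ have dimension $3$. Hence
$\Sigma$ is the only one that meets $f^{-1}(Y^{\circ})$, the intersection is
$\Sigma^{\circ}$, and $u$ is an isomorphism over $\Sigma^{\circ}$.

Let $\mathcal{H}\subset\Hom(\pr^1,X)$ be the open subscheme of the morphisms
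$\ph$ such that $\ph_*[\pr^1]\equiv\ell$ and $f\circ\ph$ sends $0,1,\infty$ to
$Y^{\circ}$. Let $\mathcal{M}\subset\Hom(\pr^1,P)$ be the open subscheme of the
linear embeddings into a plane $\{t\}\times\pr^2$ that send $0,1,\infty$ to
$u^{-1}(\Sigma^{\circ})$. It is smooth and irreducible of dimension $6$.
Composition with $u$ defines a morphism
$\alpha\colon\mathcal{M}\to\mathcal{H}$.

\emph{We claim that $\alpha$ is an isomorphism.} The image of any
$\ph\in\mathcal{H}$ lies in $\Lo(R')$ and meets $\Sigma^{\circ}$. So it lies in
$\Sigma$, and $\ph$ has a unique lifting to $P$, which belongs to $\mathcal{M}$
by Lemma \ref{planes}$(a)$. Thus $\alpha$ is bijective. Evaluation at
$0,1,\infty$ embeds $\mathcal{M}$ in $(\Sigma^{\circ})^3\subset X^3$ and
factors through $\alpha$, so $\alpha$ is an immersion. It therefore identifies
$\mathcal{M}$ with $\mathcal{H}_{\mathrm{red}}$.

In particular $\mathcal{H}$ is irreducible of dimension $6=\chi(\ph^*T_X)$.
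Near $[\ph]$ it is defined by $h^1(\ph^*T_X)$ equations in a smooth scheme of
dimension $h^0(\ph^*T_X)$. So it is a local complete intersection, and has no
embedded components. If $\ph$ parametrizes a line in one of the planes of Lemma
\ref{planes}$(b)$, then $h^1(\ph^*T_X)=0$, and $\mathcal{H}$ is smooth at
$[\ph]$. Hence $\mathcal{H}$ is reduced, and the claim follows.

Now let $\lambda\subset\pr^2$ be a general line. For \emph{every} $t\in\pr^1$,
the curve $\lambda_t:=\{t\}\times\lambda$ has a parametrization in
$\mathcal{M}$. The differential of $u$ gives an exact sequence of sheaves
$$0\longrightarrow T_{P|\lambda_t}\longrightarrow (u^*T_X)_{|\lambda_t}
\longrightarrow Q_t\longrightarrow 0,$$
where $Q_t$ has rank $2$ and Euler characteristic $0$. By the claim, the first
map is bijective on global sections, and $H^1(T_{P|\lambda_t})=0$. Hence
$H^0(Q_t)=0$, which forces $Q_t\cong\ol(-1)^{\oplus 2}$.

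It follows that $u$ is unramified along $\pr^1\times\lambda$. Its normal bundle
there has the form $\mathcal{F}\boxtimes\ol_{\lambda}(-1)$, for a vector bundle
$\mathcal{F}$ of rank $2$ on $\pr^1$. If $p\in\lambda$ lies over
$\Phi^{\circ}$, the restriction of this bundle to $\pr^1\times\{p\}$ is pulled
back from the normal bundle of $\Phi^{\circ}$ in $Y$. So $\mathcal{F}$ is
trivial. Consequently
$$(u^*T_X)_{|\pr^1\times\{p\}}\cong\ol(2)\oplus\ol^{\oplus 4}
\quad\text{for every }p\in\lambda,$$
and Lemma \ref{free} shows that $\nu(\lambda)\cap B=\emptyset$.

Then $X\times_Y\lambda$ is a $\pr^1$-bundle over $\lambda$. The morphism
$\pr^1\times\lambda\to X\times_Y\lambda$ induced by $u$ is finite and
birational, hence an isomorphism. The curve $\ell$ is a constant section, so
$L\cdot\ell=0$ as in step \ref{s3}.
\end{proof}

\begin{step}\label{s5}
We have $X\cong Y\times\pr^1$, and $f$ is the projection.
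\end{step}
\begin{proof}[Proof of step \ref{s5}]
The divisor $L$ is positive on $R$, and by steps \ref{s3} and \ref{s4} it
vanishes on all the other extremal rays. So it is nef, and a multiple $mL$ is
the pull-back of a very ample divisor under a contraction $h\colon X\to Z$.
No curve is contracted by both $f$ and $h$; in particular $\dim Z\geq 1$.

Suppose that $\dim Z\geq 2$. Let $x\in X$ be a general point, and $D_1,D_2$
general members of $|mL|$ through $x$. They have no common component, and do
not contain the fiber of $f$ through $x$. Thus $f$ is generically finite on a
component of $D_1\cap D_2$, and $f_*(D_1\cdot D_2)$ is a non-zero effective
divisor. This is impossible, since $f_*(L^2)\equiv-\Delta=0$. Hence $Z$ is a
curve, and $Z\cong\pr^1$.

A general fiber $W$ of $h$ is smooth and connected, and $f_{|W}\colon W\to Y$
is finite and surjective. From $L_{|W}\equiv 0$ we get
$K_W\equiv (f_{|W})^*K_Y$. So the ramification divisor is zero, and $f_{|W}$ is
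\'etale over the smooth variety $Y\smallsetminus B$. On the other hand $X$ is
simply connected and $f^{-1}(B)$ has codimension at least $2$, so
$X\smallsetminus f^{-1}(B)$ is simply connected. By step \ref{s2} the same is
true of $Y\smallsetminus B$. Therefore $f_{|W}$ has degree one.

The morphism $(f,h)\colon X\to Y\times\pr^1$ is then finite and birational,
hence an isomorphism. In particular $Y$ is a smooth Fano $4$-fold, and
Th.~\ref{main} is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case $(ii)$ of Th.~\ref{main}, Th.~\ref{defect} gives $\rho_X\leq 12$.
Moreover if $\rho_X\geq 8$, then $\delta_X\geq 4$ and $X$ has a del Pezzo
surface as a factor. This proves $(a)$.

If $\rho_X\geq 13$, then $X\cong Y\times\pr^1$ with $\rho_Y\geq 12$. The
$4$-fold $Y$ is a product of del Pezzo surfaces, by \cite{32} if $\rho_Y>12$
and by \cite[Th.~1.1]{towards} if $\rho_Y=12$. This is $(b)$. A del Pezzo
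surface of degree $d$ has Picard number $10-d$, so $(c)$ follows; it does not
depend on \cite{towards}.
\end{proof}

\begin{remark}\label{sharp}
Let $S$ be a del Pezzo surface of degree one, let $V$ be the Fano $3$-fold
$\pr(\ol\oplus\ol(1,1))$ over $\pr^1\times\pr^1$, and set $X:=S\times V$. Then
$\delta_X=8$ and $\rho_X=12=\delta_X+4$. The only elementary contraction of
fiber type of $X$ is the non-trivial $\pr^1$-bundle
$X\to S\times\pr^1\times\pr^1$, so $X$ has no factor $\pr^1$. Thus neither
Th.~\ref{main}$(ii)$ nor Cor.~\ref{cor}$(b)$ can be improved.
\end{remark}

\begin{remark}
Following \cite{fanos}, a contraction of fiber type $h\colon X\to Z$, with
general fiber $F$, is \emph{quasi-elementary} if $\dim\N(F,X)=\rho_X-\rho_Z$.
Conjecture \ref{conj} holds for every Fano $5$-fold that has such a contraction
with $\dim Z>0$. Indeed if $\dim Z=4$, then $h$ is elementary and
Cor.~\ref{cor} applies. If $\dim Z=1,2,3$, then $\rho_X\leq\rho_F+\rho_Z$. By
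Lemma \ref{low}, Th.~\ref{defect}, and the known bounds for the Fano manifold
$F$, this sum is at most $18+1$, $10+9$, and $9+10$ respectively.
\end{remark}

\end{document}
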